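\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wh}{\widehat}

\title{Catoni with $k$ Points: A Short Proof of Sharp Rates\\ for Heavy-Tailed Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider estimating the mean of a distribution on $\R^d$ with covariance $\Sigma \preceq \sigma^2 I$ from $n$ samples, with failure probability $\delta$, when $n \gg \log\frac1\delta \gg d$. Combining optimal one-dimensional estimates gives error about $\sqrt{\frac{2d}{d+1}} \cdot \sigma\sqrt{2\log(1/\delta)/n}$. Gupta, Hopkins and Price proved that the factor $\sqrt{\frac{2d}{d+1}}$ can be improved by a constant for every $d \ge 2$.

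We give a short, elementary and self-contained proof of their theorem. The proof in fact replaces the factor by $1+\eps$, a bound that Rubtsov recently obtained (even for unknown $\sigma$) by a computer-assisted argument. Our main step is a $k$-variable version of Catoni's inequality $(1+t+\frac{t^2}{2})(1-t+\frac{t^2}{2}) \ge 1$. It controls the variance of any $k$ candidate means, where Catoni's inequality controls only the distance between two.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $x_1,\dots,x_n$ be independent samples from a distribution on $\R^d$ with mean $\mu$ and covariance $\Sigma \preceq \sigma^2 I$. How accurately can we recover $\mu$, if we may fail with probability $\delta$? The benchmark comes from Gaussian data, where the sample average has error at most
\begin{align}\label{eq:gaussian}
  \sigma\sqrt{\frac{d}{n}} + OPT_1, \qquad \text{where } OPT_1 := \sigma\sqrt{\frac{2\log\frac1\delta}{n}}.
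\end{align}
Heavy tails can make the sample average far worse than this. The goal is to recover~\eqref{eq:gaussian}, constants included, from the covariance bound alone.

On the real line, Catoni~\cite{catoni} reached this goal. His estimator has error $(1+o(1)) \cdot OPT_1$ when $n \gg \log\frac1\delta \gg 1$, and Gaussian data show that no smaller constant is possible.

\paragraph{High-dimensional mean estimation.}
We work in the regime $\log\frac1\delta \gg d$, where $OPT_1$ is the main term of~\eqref{eq:gaussian}. Running Catoni's estimator in all directions confines $\mu$ to a set of diameter about $2\,OPT_1$. By Jung's theorem~\cite{jung}, such a set fits in a ball of radius about $JUNG_d \cdot OPT_1$, where
\[
  JUNG_d := \sqrt{\frac{2d}{d+1}}.
\]
The regular simplex shows that the diameter alone gives nothing better. The main theorem of Gupta, Hopkins and Price says that this loss is nevertheless not optimal.

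\begin{theorem}[{\cite[Theorem 1.1]{ghp}}]\label{thm:ghp}
For some universal constants $\tau, C > 0$, whenever $d \ge 2$ and $n \ge C\log\frac1\delta \ge C^2 d$, there is an algorithm with the following guarantee. Given $\sigma^2$, $\delta$, and $n$ iid samples from any distribution on $\R^d$ with mean $\mu$ and covariance $\Sigma \preceq \sigma^2 I$, it returns $\wh\mu$ such that, with probability at least $1-\delta$,
\[
  \norm{\wh\mu - \mu} \le (1-\tau) \cdot JUNG_d \cdot \sigma\sqrt{\frac{2\log\frac1\delta}{n}}.
\]
\end{theorem}

\paragraph{Our contribution: a short proof.}
We prove Theorem~\ref{thm:ghp} in the following stronger form.

\begin{theorem}\label{thm:main}
For every $\eps > 0$ there is a constant $C$ such that, whenever $d \ge 1$ and $n \ge C\log\frac1\delta \ge C^2 d$, there is an algorithm with the same inputs as in Theorem~\ref{thm:ghp} whose output satisfies, with probability at least $1-\delta$,
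\[
  \norm{\wh\mu - \mu} \le (1+\eps) \cdot \sigma\sqrt{\frac{2\log\frac1\delta}{n}}.
\]
\end{theorem}

For $d \ge 2$ we have $0.95 \cdot JUNG_d \ge 0.95\sqrt{4/3} > 1.09$. So taking $\eps = 0.09$ gives Theorem~\ref{thm:ghp} with $\tau = \frac{1}{20}$.

The statement of Theorem~\ref{thm:main} is already known, as it follows from~\cite[Theorem 1]{rubtsov}. What we add is the estimator and its proof. The proof consists of one scalar inequality, one Chernoff bound over a net, and an exchange argument, applied after a median-of-means recentering. It treats all dimensions and all distributions in the same way. The only results it takes for granted are the inequalities of Markov, Chebyshev and Hoeffding.

\subsection{Related Work}

\paragraph{Heavy-tailed estimation.}
Lugosi and Mendelson~\cite{lm} attained~\eqref{eq:gaussian} up to a universal constant, and Hopkins~\cite{hopkins} did so in polynomial time. Catoni and Giulini~\cite{cg} gave sharp estimates that hold in all directions simultaneously. Lee and Valiant obtained the optimal constant for $d=1$ without knowledge of $\sigma$~\cite{lv1}, and for $d \gg \log^2\frac1\delta$~\cite{lv2}.

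\paragraph{Earlier proofs of Theorem~\ref{thm:ghp}.}
We know of two proofs that cover the whole range of parameters. The original one~\cite{ghp} first solves the planar problem. It tests whether the distribution is ``inlier-light'' or ``outlier-light.'' In the first case it combines a refinement of Catoni's analysis with a study of inscribed triangles, and in the second it analyzes a trimmed mean. It then passes to $\R^d$ through a generalization of Jung's theorem.

The second is due to Rubtsov~\cite{rubtsov}, who obtains the constant $1+o(1)$ throughout $n \gg \log\frac1\delta \gg d$. He builds on an estimator of Lee, Mathashery, Valiant and Wang~\cite{lmvw}, who obtain this constant when $\log\frac1\delta \gg d^2\log\log\frac1\delta$. (We rely on the account of their draft in~\cite{rubtsov}.) Rubtsov fits trimming weights by a spectral convex program. His analysis separates three ranges for the trace of the fitted matrix, uses a change of measure over Gaussian factors, and rests on a scalar inequality verified by computer. It delivers more than ours does: his estimator needs no bound on the variance, runs in polynomial time, and has a better lower-order dependence on $d$. Ours is given $\sigma^2$ and searches a net of size $e^{O(d)}$, as does the estimator of~\cite{ghp}.

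\paragraph{Sources of the ingredients.}
Applying a Chernoff bound to the logarithm of a quadratic is Catoni's idea~\cite{catoni}. Van Parys and Zwart~\cite{vpz} express one-dimensional estimation through a lower bound on a product of two such quadratics. The outline of recentering, intersecting confidence regions, and taking a minimum enclosing ball follows~\cite{ghp}. Quadratics with an extra positive semidefinite term appear in~\cite{lmvw,rubtsov}, and Rubtsov replaces that term by an average of constantly many rank-one terms. Our quadratics have this shape too. The one-variable bound~\eqref{eq:delyon} is due to Delyon~\cite{delyon}. Comparisons between the circumradius of a set and the geometry of $k$ of its points are familiar from core-sets~\cite{bc} and multiple packing~\cite{zv}, and we claim no novelty for either appendix. We have not seen Lemma~\ref{lem:product}, or its use on $k$ candidate means at once, in earlier work.

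\section{Proof Overview}

\paragraph{High-level goal.}
We build a set $S$ of candidate means that contains $\mu$ with probability $1-\delta$, and we want $S$ to fit in a ball of radius about $OPT_1$. Define the \emph{spread} of points $m_1,\dots,m_k$ with centroid $\overline m$ to be
\[
  \Big(\frac1k\sum_{j=1}^k \norm{m_j - \overline m}^2\Big)^{1/2}.
\]
A bound on the diameter of $S$ is a bound on the spread of its pairs, and passing from pairs to the radius costs $JUNG_d$. Passing from $k$-tuples to the radius costs at most $\sqrt{(k+1)/(k-1)}$, in any dimension. So it is enough to make every $k$-tuple in $S$ have spread at most about $OPT_1$, for a large constant $k$.

\paragraph{Catoni's argument for two points.}
Suppose $\mu$ is near the origin, and let $t = \inner{u,x}/T$ for a unit vector $u$ and a scale $T$. The expectation of $1+t+\frac{t^2}{2}$ involves only two moments of $x$. Hence the sample average of $T\log(1+t+\frac{t^2}{2})$ is unlikely to exceed $\inner{u,\mu}$ by much more than $OPT_1$. The estimates in directions $u$ and $-u$ have a nonnegative sum, because
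\[
  \Big(1+t+\frac{t^2}{2}\Big)\Big(1-t+\frac{t^2}{2}\Big) = 1+\frac{t^4}{4} \ge 1.
\]
This is what keeps two candidates from being far apart.

\paragraph{From two points to $k$.}
For $k$ candidates we use $k$ directions that sum to zero, giving numbers $t_1+\dots+t_k = 0$. The obvious generalization $\prod_j (1+t_j+\frac{t_j^2}{2}) \ge 1$ is false: at $t = (-1,-1,-1,-1,4)$ the product is $\frac{13}{16}$. The remedy is to let the factors share their quadratic terms. Replace $\frac{t_j^2}{2}$ by
\[
  \alpha t_j^2 + \Big(\frac12-\alpha\Big)\frac{\norm{t}^2}{k}.
\]
The sum over $j$ is unchanged, so the Chernoff bounds cost the same in total. The Taylor expansion of the logarithm of the product now begins with $(\frac13-\alpha)\sum_j t_j^3$, which suggests $\alpha = \frac13$. With this choice the product turns out to be at least $1$ for all $t$ summing to zero.

\section{Proof Details -- Heavy-Tailed Estimator}

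Throughout, $k \ge 4$ is an integer and logarithms are natural. We assume $\sigma > 0$, since otherwise any one sample equals $\mu$ almost surely.

\subsection{Catoni's Inequality for \texorpdfstring{$k$}{k} Points}

For $t \in \R^k$ and $j \in [k]$, define
\[
  q_j(t) = 1 + t_j + \frac{t_j^2}{3} + \frac{\norm{t}^2}{6k}.
\]
These are positive, since $1+y+\frac{y^2}{3} \ge \frac14$ for all real $y$.

\begin{lemma}[Product Inequality]\label{lem:product}
If $t_1+\dots+t_k = 0$, then $\sum_{j=1}^k \log q_j(t) \ge 0$.
\end{lemma}

\begin{proof}
For all real $y$,
\begin{align}\label{eq:delyon}
  \log\Big(1+y+\frac{y^2}{3}\Big) \ge y - \frac{y^2}{6}.
\end{align}
Indeed, the left side minus the right side vanishes at $0$, and its derivative $\frac{y^3}{9(1+y+y^2/3)}$ has the sign of $y$. Now let $a = 1+\frac{\norm{t}^2}{6k}$. Since $a \ge 1$,
\[
  q_j(t) = a + t_j + \frac{t_j^2}{3} \ge a\Big(1+\frac{t_j}{a}+\frac{t_j^2}{3a^2}\Big).
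\]
Take logarithms, apply~\eqref{eq:delyon} with $y = t_j/a$, and average over $j$. The linear terms cancel, leaving
\[
  \frac1k\sum_{j=1}^k \log q_j(t) \ge \log a - \frac{a-1}{a^2} \ge \log a - \frac{a-1}{a} \ge 0. \qedhere
\]
\end{proof}

\subsection{Estimator for Nearly Centered Distributions}

We first suppose that we know a bound $\E[xx^\top] \preceq s^2 I$ on the uncentered second moment, with $s>0$. Our tuples of directions live in the $(k-1)d$-dimensional Euclidean space
\[
  H = \Big\{ v \in (\R^d)^k : \sum_{j=1}^k v_j = 0 \Big\}, \qquad \inner{v,w}_H = \frac1k\sum_{j=1}^k \inner{v_j,w_j}.
\]
Fix a net $V$ of unit vectors of $H$ such that
\begin{align}\label{eq:net}
  |V| \le k^{(k-1)d} \qquad\text{and}\qquad \max_{v \in V}\, \inner{v,w}_H \ge \Big(1-\frac1k\Big)\norm{w}_H \quad\text{for all } w \in H.
\end{align}
Lemma~\ref{lem:net} with $\rho = \sqrt{2/k}$ provides one, because $1+\sqrt{2k} \le k$.

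\begin{algorithm}[H]
\caption{\textsc{LocalEstimator}}\label{alg:local}
\textbf{Input parameters:}
\begin{itemize}
  \item Failure probability $\delta$, samples $x_1,\dots,x_n \in \R^d$, second moment bound $s^2$, integer $k$.
\end{itemize}
\begin{enumerate}
  \item Let $\Lambda = \log\frac1\delta + kd\log k$, \ $T = s\sqrt{\frac{n}{2\Lambda}}$, \ and $R = s\sqrt{\frac{2\Lambda}{n}}$.
  \item For each $v \in V$ and $j \in [k]$, compute
  \[
    \wh\mu_{v,j} = \frac{T}{n}\sum_{i=1}^n \log q_j\big(t_v(x_i)\big), \qquad\text{where } t_v(x) = \frac1T\big(\inner{v_1,x},\dots,\inner{v_k,x}\big).
  \]
  \item Let $S$ be the set of $m \in \R^d$ such that, for all $v \in V$ and $j \in [k]$,
  \begin{align}\label{eq:constraint}
    \wh\mu_{v,j} \le \inner{v_j,m} + \frac{\norm{v_j}^2+2}{3} \cdot R.
  \end{align}
  \item Return the center of the smallest ball containing $S$, or $0$ if $S$ is empty.
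\end{enumerate}
\end{algorithm}

\begin{lemma}[Rate for Nearly Centered Distributions]\label{lem:local}
Let $x_1,\dots,x_n$ be iid copies of a random vector $x$ with mean $\mu$ and $\E[xx^\top] \preceq s^2 I$. With probability at least $1-\delta$, the output $\wh\mu$ of \textsc{LocalEstimator} satisfies
\[
  \norm{\wh\mu-\mu} \le \Big(\frac{k}{k-1}\Big)^2 \cdot s\sqrt{\frac{2\left(\log\frac1\delta + kd\log k\right)}{n}}.
\]
\end{lemma}

\begin{proof}
\textbf{The set $S$ contains $\mu$ with probability at least $1-\delta$.}
Fix $v \in V$ and $j \in [k]$, and let $b = \inner{v_j,\mu} + \big(\frac{\norm{v_j}^2}{3}+\frac16\big)R$. The second moment bound, together with $\norm{v}_H = 1$ and $s^2/T = R$, gives
\[
  \E\big[q_j(t_v(x))\big] \le 1 + \frac{\inner{v_j,\mu}}{T} + \frac{s^2}{T^2}\Big(\frac{\norm{v_j}^2}{3}+\frac16\Big) = 1+\frac{b}{T} \le e^{b/T}.
\]
By independence, $\E[\exp(\frac nT \wh\mu_{v,j})] \le e^{nb/T}$. Markov's inequality then gives
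\[
  \Pr\Big[\wh\mu_{v,j} > b + \frac R2\Big] \le e^{-nR/(2T)} = e^{-\Lambda} = \frac{\delta}{k^{kd}}.
\]
This event is exactly the failure of~\eqref{eq:constraint} at $m = \mu$. There are $k|V| \le k^{kd}$ constraints, so a union bound proves the claim.

\medskip\noindent
\textbf{Any $k$ points of $S$ have spread at most $\frac{k}{k-1}R$.}
This step holds for every sample. Take $m_1,\dots,m_k \in S$, not necessarily distinct, and define $w \in H$ by $w_j = \overline m - m_j$. Their spread is $\norm{w}_H$. Fix $v \in V$. The coordinates of each $t_v(x_i)$ sum to zero, so Lemma~\ref{lem:product} gives $\sum_j \wh\mu_{v,j} \ge 0$. Apply the constraint~\eqref{eq:constraint} indexed by $(v,j)$ to the point $m_j$, and average over $j$:
\[
  0 \le \frac1k\sum_{j=1}^k \wh\mu_{v,j} \le \frac1k\sum_{j=1}^k \inner{v_j,m_j} + \frac{\norm{v}_H^2+2}{3} \cdot R = R - \inner{v,w}_H.
\]
The last equality uses $\sum_j v_j = 0$ and $\norm{v}_H = 1$. Since $v \in V$ was arbitrary, \eqref{eq:net} yields $\norm{w}_H \le \frac{k}{k-1}R$.

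\medskip\noindent
\textbf{Conclusion.}
The set $S$ is closed. If it is nonempty, Lemma~\ref{lem:spread} shows that it lies in a ball of radius
\[
  \sqrt{\frac{k+1}{k-1}} \cdot \frac{k}{k-1}R \le \Big(\frac{k}{k-1}\Big)^2 R.
\]
Whenever $\mu \in S$, this radius bounds $\norm{\wh\mu-\mu}$.
\end{proof}

\subsection{Final Estimator}

It remains to move the origin close to $\mu$. A very rough estimate suffices for this, and Appendix~\ref{app:initial} supplies one.

\begin{algorithm}[H]
\caption{\textsc{HeavyTailedEstimator}}\label{alg:final}
\textbf{Input parameters:}
\begin{itemize}
  \item Failure probability $\delta$, samples $x_1,\dots,x_n \in \R^d$, covariance bound $\sigma^2$, integer $k$.
\end{itemize}
\begin{enumerate}
  \item From the first $n_0 = 64k\lceil 8\log(2 \cdot 3^d/\delta)\rceil$ samples, compute the estimate $\mu_0$ of Lemma~\ref{lem:initial} with failure probability $\delta/2$.
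  \item Run \textsc{LocalEstimator} on the points $x_i - \mu_0$ for $i > n_0$, with $s^2 = (1+\frac1k)\sigma^2$ and failure probability $\delta/2$. Return $\mu_0$ plus its output.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k \ge 4$ so that $\gamma := \frac{k}{k-1}$ satisfies $\gamma^{7/2} \le 1+\eps$, and let $C = 600k^2\log k$. Write $L = \log\frac1\delta$. The hypotheses $L \ge Cd$ and $n \ge CL$ give
\[
  n_0 \le 64k(8L+16d) \le 576kL \le \frac nk \qquad\text{and}\qquad \log 2 + kd\log k \le \frac Lk.
\]
Since $1+\frac1k \le \gamma$, it follows that
\[
  n-n_0 \ge \frac n\gamma, \qquad \log\frac2\delta + kd\log k \le \gamma L, \qquad s^2 \le \gamma\sigma^2.
\]

By Lemma~\ref{lem:initial}, $\norm{\mu_0-\mu}^2 \le \sigma^2/k$ with probability at least $1-\delta/2$. Condition on any such $\mu_0$. The points $x_i-\mu_0$ for $i > n_0$ are then iid with mean $\mu-\mu_0$ and second moment
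\[
  \Sigma + (\mu-\mu_0)(\mu-\mu_0)^\top \preceq s^2 I.
\]
By Lemma~\ref{lem:local}, with conditional probability at least $1-\delta/2$ the output of \textsc{HeavyTailedEstimator} satisfies
\[
  \norm{\wh\mu-\mu} \le \gamma^2 \cdot \sqrt{\gamma}\,\sigma \cdot \sqrt{\frac{2\gamma L}{n/\gamma}} = \gamma^{7/2} \cdot \sigma\sqrt{\frac{2L}{n}} \le (1+\eps) \cdot \sigma\sqrt{\frac{2\log\frac1\delta}{n}}.
\]
The two failure probabilities add up to at most $\delta$.
\end{proof}

\section{Open Questions}

\begin{itemize}
  \item Our constraints use the value of $\sigma$. Is there an equally short proof when $\sigma$ is unknown, as it is in~\cite{lmvw,rubtsov}?
  \item Our union bound costs $kd\log k$, which is negligible only when $\log\frac1\delta \gg d$. Can Lemma~\ref{lem:product} help to find the sharp constant when $d$ and $\log\frac1\delta$ are comparable?
  \item Do $k$-point inequalities give sharp constants for heavy-tailed regression, or for norms other than the Euclidean one?
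\end{itemize}

\appendix

\section{Median-of-Means Initial Estimate}\label{app:initial}

The following standard fact is a weak form of the theorem of Lugosi and Mendelson~\cite{lm}.

\begin{lemma}\label{lem:initial}
Let $B = \lceil 8\log(3^d/\delta)\rceil$. From $64kB$ iid samples with mean $\mu$ and covariance $\Sigma \preceq \sigma^2 I$, one can compute $\mu_0$ such that $\norm{\mu_0-\mu} \le \sigma/\sqrt k$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:net} with $\rho = 1$ gives a set $U$ of at most $3^d$ unit vectors such that $\norm{w} \le 2\max_{u \in U}\inner{u,w}$ for all $w \in \R^d$. Split the samples into $B$ batches of size $64k$, with averages $y_1,\dots,y_B$. For $u \in U$, let $M_u$ be a median of $\inner{u,y_1},\dots,\inner{u,y_B}$. Set $\eta = \sigma/(4\sqrt k)$.

For fixed $u$, Chebyshev's inequality gives $\Pr[|\inner{u,y_i-\mu}| > \eta] \le \frac14$ for each batch. By Hoeffding's inequality, the probability that this happens in at least half of the batches is at most $e^{-B/8} \le \delta/3^d$. So with probability at least $1-\delta$, the point $m = \mu$ satisfies
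\[
  |M_u - \inner{u,m}| \le \eta \qquad\text{for all } u \in U.
\]
Let $\mu_0$ be the shortest vector $m$ satisfying these constraints, or $0$ if there is none. On the event above, $\inner{u,\mu_0-\mu} \le 2\eta$ for all $u \in U$, and so $\norm{\mu_0-\mu} \le 4\eta = \sigma/\sqrt k$.
\end{proof}

\section{Geometry Results}\label{app:geometry}

\begin{lemma}[Nets]\label{lem:net}
For $0 < \rho \le 1$, every $D$-dimensional Euclidean space contains a set $V$ of at most $(1+2/\rho)^D$ unit vectors such that $\max_{v \in V}\inner{v,w} \ge (1-\rho^2/2)\norm{w}$ for all $w$.
\end{lemma}

\begin{proof}
Take a maximal set of unit vectors whose pairwise distances exceed $\rho$. The balls of radius $\rho/2$ around them are disjoint and lie in a ball of radius $1+\rho/2$, so comparing volumes bounds $|V|$. By maximality, each unit vector $w$ is within $\rho$ of some $v \in V$, and then $\inner{v,w} = 1-\norm{v-w}^2/2 \ge 1-\rho^2/2$.
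\end{proof}

\begin{lemma}[From Spread to Radius]\label{lem:spread}
Let $S \subset \R^d$ be closed and nonempty, and suppose every $k$-tuple of points of $S$, with repetition allowed, has spread at most $r$. Then $S$ lies in a ball of radius $r\sqrt{(k+1)/(k-1)}$.
\end{lemma}

\begin{proof}
The tuple $(y,z,\dots,z)$ has spread $\frac{\sqrt{k-1}}{k}\norm{y-z}$, so $S$ is bounded and hence compact. Choose $m_1,\dots,m_k \in S$ maximizing $\sum_{j,l}\norm{m_j-m_l}^2$. Let $\overline m$ be their centroid and $r_0 \le r$ their spread. For every $y \in \R^d$,
\[
  \sum_{l}\norm{y-m_l}^2 = k\big(\norm{y-\overline m}^2 + r_0^2\big), \qquad\text{and hence}\qquad \sum_{j,l}\norm{m_j-m_l}^2 = 2k^2r_0^2.
\]
Now let $y \in S$. Replacing $m_j$ by $y$ cannot increase the objective, so
\[
  \sum_{l \ne j}\norm{y-m_l}^2 \le \sum_{l \ne j}\norm{m_j-m_l}^2.
\]
Summing over $j$ gives $(k-1)k\big(\norm{y-\overline m}^2+r_0^2\big) \le 2k^2r_0^2$, which rearranges to $\norm{y-\overline m}^2 \le \frac{k+1}{k-1}r_0^2$.
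\end{proof}

\end{document}
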